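\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\od}{\overline D}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Failure of strong regularity at a peak point]
{A short construction of a normal uniform algebra
that is not strongly regular at a peak point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, direct proof is given of Izzo's theorem that there is a Swiss
cheese $K$ for which $R(K)$ is normal and is strongly regular except at a
single peak point, where it has a strictly decreasing one-parameter family
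of closed primary ideals. The deleted discs are centered in the squares of
a sequence of grids, and one estimate for the Cauchy kernel leads to both
normality and strong regularity. No earlier construction of a Swiss cheese
is assumed. The same proof allows the exceptional set to be any closed,
nowhere dense subset of the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the solution of the following
problem, which Joel Feinstein posed in 1992 \cite[p.~298]{F1}.
(Section~\ref{notation} explains the terms used here.)

\begin{question}
Can a normal uniform algebra on a compact metrizable space have a peak point
at which it is not strongly regular?
\end{question}

Alexander Izzo \cite{I1} showed that it can. His example was suggested by the
Beurling--Rudin description of the closed ideals of the disc algebra
\cite{Rudin}. Let $D$ be the open unit disc, and write $r(\Delta)$ for the
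radius of a disc $\Delta$. For a compact set $K\subset\od$, a point
$\lambda\in K\cap\partial D$, and $\rho\geq0$, let $I^\lambda_\rho$ be the
smallest closed ideal of $R(K)$ that contains
\[
(z-\lambda)\exp\left[\rho\,\frac{z+\lambda}{z-\lambda}\right].
\]
The function $(1+\ol\lambda z)/2$ peaks at $\lambda$, so the question is
settled by the next result, which is \cite[Theorem~1.4]{I1}.

\begin{theorem}[Izzo]\label{main}
Given $r>0$, there are open discs $D_1,D_2,\ldots$ with $\sum r(D_k)<r$ for
which $K=\od\sm\bigcup D_k$ contains the point $1$ and has these properties:
\begin{enumerate}
\item[(i)] $R(K)$ is normal.
\item[(ii)] Strong regularity holds for $R(K)$ at each point of $K\sm\{1\}$.
\item[(iii)] Strong regularity fails for $R(K)$ at $1$.
\item[(iv)] $I^1_{\rho_1}\supsetneq I^1_{\rho_2}$ whenever
$0\leq\rho_1<\rho_2$.
\end{enumerate}
\end{theorem}

Most of the depth of Izzo's proof, the only one known to us, lies in the
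results invoked for (i) and (ii). Normality comes from countably many
applications of McKissick's lemma \cite{McK}, in the form given by K\"orner
\cite{Ko}. For (ii), countably many copies of the strongly regular Swiss
cheese of \cite{I2} are superimposed, and a localization theorem is applied.
That cheese is itself obtained by combining two others. The first, in which
$\ol{J_x}\supset M_x^2$ for all $x$, requires quantitative bounds on
K\"orner's functions. The second is Wermer's cheese \cite{W}, in which
$\ol{M_x^2}=M_x$ for all $x$. The later examples of Feinstein and Izzo
\cite{FI} also take the cheese of \cite{I2} as an ingredient.

We replace all of this by one family of discs and two short lemmas. At the
$n$th stage we take a grid of mesh $h_n$ and delete a disc of radius
$\vep_nh_n^2$ from the middle of each square that is near $\od$ and not too
near the exceptional point. These radii add up to at most a fixed multiple
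of $\vep_n$, \emph{however small $h_n$ is}. Discretizing the Cauchy--Green
formula approximates a Lipschitz function $\varphi$ by a member of $R(K)$
to within $\|\dbar\varphi\|_\infty/\vep_n$, and far more closely where
$\varphi$ is constant. Since a finer mesh costs nothing, crude bounds then
suffice to turn approximate vanishing into exact vanishing by an infinite
product. A cutoff function $\varphi$ gives normality, and $z-x$ times a
logarithmic cutoff gives strong regularity at $x$.

The argument proves the following more general statement.

\begin{theorem}\label{general}
Let $\Lambda$ be a closed subset of $\partial D$ that contains no arc. Given
$r>0$, there are open discs $D_1,D_2,\ldots$ with $\sum r(D_k)<r$ for which
$K=\od\sm\bigcup D_k$ contains $\Lambda$ and has these properties:
\begin{enumerate}
\item[(i)] $R(K)$ is normal.
\item[(ii)] Strong regularity holds for $R(K)$ at each point of $K\sm\Lambda$.
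\item[(iii)] Strong regularity fails for $R(K)$ at each point of $\Lambda$.
\item[(iv)] $I^\lambda_{\rho_1}\supsetneq I^\lambda_{\rho_2}$ whenever
$\lambda\in\Lambda$ and $0\leq\rho_1<\rho_2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is the case $\Lambda=\{1\}$. A Cantor set $\Lambda$ of
length greater than $2\pi-r$ gives \cite[Theorem~1.5]{I1}, with the added
information that strong regularity holds at the points of
$K\cap\partial D$ outside $\Lambda$. The empty set gives a strongly regular
Swiss cheese, as in \cite[Theorem~1.2]{I2}. We do not revisit the
applications of these theorems made in \cite{I1} by means of root extensions.

Several of the ideas below are borrowed. The proof of (iv) is that of
\cite[Lemma~5.1]{I1}, rearranged so that no limit of measures is needed.
Products in which the smallness of one factor offsets the size of the next
are the mechanism of K\"orner's proof of McKissick's lemma. Eliminating
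bounded point derivations by deleting many small discs goes back to Wermer,
and our logarithmic cutoff, a standard device of potential theory, does the
job that his theorem does in \cite{I2}. Keeping the discs small near an
exceptional point occurs in O'Farrell's work \cite{OF} as well as in
\cite{I1}, and our way of omitting discs near $\Lambda$ resembles the proof
of \cite[Theorem~1.5]{FI}. Finally, replacing a Cauchy integral by a finite
sum is Runge's method, and the use of the Cauchy--Green formula in rational
approximation is classical (see \cite[Chapters~II and~VIII]{G}).

Sections~\ref{notation} and~\ref{preliminaries} contain the definitions and
the textbook facts that we use. The set $K$ and the two lemmas appear in
Section~\ref{cheese}, and the proofs are completed in Section~\ref{proofs}.

\section{Notation and Terminology}\label{notation}

The open and closed discs of center $a$ and radius $s$ are written $D(a,s)$
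and $\od(a,s)$. Area measure is $dA$, and $\dbar=\partial/\partial\ol z$. We
write $\|f\|_K$ for the supremum of $|f|$ on $K$, and $\|f\|_\infty$ for its
essential supremum on $\C$. The distance to the empty set is $+\infty$.

For compact $K\subset\C$, the algebra $R(K)$ consists of the uniform limits
on $K$ of rational functions having no poles in $K$. For $x\in K$, the ideal
$M_x$ consists of the members of $R(K)$ that vanish at $x$, and $J_x$
consists of those that vanish on a neighborhood of $x$ in $K$. The algebra is
\emph{strongly regular at $x$} if $J_x$ is dense in $M_x$. It is
\emph{regular} if, whenever $K_0\subset K$ is closed and $x\in K\sm K_0$,
some member vanishes on $K_0$ but not at $x$. It is \emph{normal} if,
whenever $K_0,K_1\subset K$ are closed and disjoint, some member is $0$ on
$K_0$ and $1$ on $K_1$. A point $x$ is a \emph{peak point} if some member is
$1$ at $x$ and has modulus less than $1$ elsewhere on $K$.

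All our cutoffs will be made from the function
\[
\chi(s)=\min\{1,\max\{0,s\}\}\qquad(-\infty\leq s<\infty).
\]

\section{Preliminaries}\label{preliminaries}

The maximal ideal space of $R(K)$ is $K$, and a uniform algebra that is
regular on its maximal ideal space is normal
\cite[Theorems~24.5 and~27.2]{S}. We use these facts in the following form.

\begin{lemma}\label{regular}
If $R(K)$ is regular, then it is normal.
\end{lemma}

If rational functions $g_j$ with poles off $K$ converge to $f\in M_x$, then
so do the functions $g_j-g_j(x)$, and these are divisible by $z-x$. This
proves the next lemma.

\begin{lemma}\label{generator}
If $z-x\in\ol{J_x}$, then $R(K)$ is strongly regular at $x$.
\end{lemma}

We also need the Cauchy--Green formula. The version for Lipschitz functions
follows from the smooth version by mollification and dominated convergence.

\begin{lemma}\label{green}
If $\varphi:\C\to\C$ is Lipschitz, then for $|z|<2$,
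\[
\varphi(z)=H_\varphi(z)+\frac1\pi\int_{D(0,2)}
\frac{\dbar\varphi(\zeta)}{z-\zeta}\,dA(\zeta),
\]
where $H_\varphi(z)=\frac1{2\pi i}\int_{|\zeta|=2}
\varphi(\zeta)(\zeta-z)^{-1}\,d\zeta$ is holomorphic on $D(0,2)$.
\end{lemma}

\section{The Swiss cheese}\label{cheese}

Fix $\Lambda$ and $r$ as in Theorem~\ref{general}. We may assume that
$r\leq1$. For $n\geq1$ put
\[
\vep_n=\frac r{30}\,e^{-n^2},\qquad t_n=\exp(-\vep_n^{-2}),\qquad
B_n=3+\frac1{\vep_nt_n},
\]
and then choose $h_n>0$ so small that $\delta_n=20\sqrt{h_n}/t_n$ satisfies
\begin{equation}\label{mesh}
\delta_nB_1B_2\cdots B_{n+1}\leq2^{-n-1}.
\end{equation}
These choices imply that
\begin{equation}\label{sizes}
20\sqrt{h_n}\leq t_n\leq\sqrt{t_n}\leq\frac1{2n}
\qquad\text{and}\qquad t_{n+1}\leq\frac{t_n}6.
\end{equation}

Partition the plane into a grid of half-open squares of side $h_n$, to be
called the \emph{$n$-squares}. By \eqref{sizes}, their diameter is less than
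$t_n/2$. Set
\[
U_n=\{z:\dist(z,\Lambda)<2/n\}\qquad\text{and}\qquad G_n=D(0,2)\sm U_n.
\]
The \emph{$n$-discs} are the open discs of radius $\vep_nh_n^2$ concentric
with the $n$-squares that meet $G_n$. List the $n$-discs, for all $n$, in a
sequence $\{D_k\}$, and define
\[
K=\od\sm\bigcup D_k.
\]

The $n$-squares that meet $G_n$ lie in $D(0,3)$, so their total area is less
than $30$. Each $n$-disc lies in its square and has radius $\vep_n$ times the
area of that square. Hence
\begin{equation}\label{discs}
\begin{gathered}
\text{the radii of the $n$-discs have sum at most $re^{-n^2}$, and}\\
\text{each $n$-disc is at distance at least $1/n$ from $\Lambda$.}
\end{gathered}
\end{equation}
In particular, $\sum r(D_k)<r$ and $\Lambda\subset K$.

Let $c_n(\zeta)$ be the center of the $n$-square containing $\zeta$. For a
Lipschitz function $\varphi$ on $\C$, define
\[
T_n\varphi(z)=H_\varphi(z)+\frac1\pi\int_{G_n}
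\frac{\dbar\varphi(\zeta)}{z-c_n(\zeta)}\,dA(\zeta)\qquad(z\in K).
\]
The first term is a uniform limit of polynomials on $\od$. The second is a
rational function whose poles are centers of $n$-discs. Thus
$T_n\varphi\in R(K)$.

\begin{lemma}\label{approx}
Let $\varphi$ be Lipschitz on $\C$ and holomorphic on $U_n$, and let
$z\in K$. Then
\begin{enumerate}
\item[(a)] $|T_n\varphi(z)-\varphi(z)|\leq\|\dbar\varphi\|_\infty/\vep_n$;
\item[(b)] $|T_n\varphi(z)-\varphi(z)|\leq
20\sqrt{h_n}\,\|\dbar\varphi\|_\infty$ if $\varphi$ is constant on the
$n$-square containing $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $n$, and let $Q$ be the square containing $z$. Since
$\dbar\varphi=0$ on $U$, Lemma~\ref{green} gives
$\varphi(z)-T\varphi(z)=\frac1\pi\int_G k\,\dbar\varphi\,dA$, where
\[
k(\zeta)=\frac1{z-\zeta}-\frac1{z-c(\zeta)}
=\frac{\zeta-c(\zeta)}{(z-\zeta)(z-c(\zeta))}.
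\]
If $\zeta\notin Q$, then $|z-c(\zeta)|\geq h/2$, and therefore
$|z-\zeta|\leq|z-c(\zeta)|+h\leq3|z-c(\zeta)|$. Multiplying these
inequalities gives $|z-c(\zeta)|^2\geq h|z-\zeta|/6$. Consequently,
\[
\frac1\pi\int_{G\sm Q}|k|\,dA
\leq\frac{\sqrt{6h}}\pi\int_{D(z,3)}\frac{dA(\zeta)}{|z-\zeta|^{3/2}}
=12\sqrt{2h}\leq17\sqrt h.
\]
This proves (b), since in that case $\dbar\varphi=0$ almost everywhere
on~$Q$.

If $Q$ meets $G$, then a disc was deleted from $Q$, so
$|z-c(\zeta)|\geq\vep h^2$ for $\zeta\in Q$. Thus in every case
\[
\frac1\pi\int_{G\cap Q}|k|\,dA
\leq\frac1\pi\int_{D(z,\sqrt2\,h)}\frac{dA(\zeta)}{|z-\zeta|}
+\frac1{\pi\vep}\leq3h+\frac1{\pi\vep}.
\]
The two bounds add up to at most $1+1/(\pi\vep)\leq1/\vep$, which proves (a).
\end{proof}

We now pass from functions that are small on a set to functions that vanish
there. Let $E$ be a closed disc or the complement of an open disc, and put
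$d(z)=\dist(z,E)$. Call a Lipschitz function $\varphi$ on $\C$
\emph{$n$-admissible for $E$} if it is holomorphic on $U_n$ and
\[
\|\varphi\|_K\leq2,\qquad\|\dbar\varphi\|_\infty\leq1/t_n,\qquad
\varphi=0\ \text{ on }\{d\leq t_n\}.
\]
For example, the cutoff
\[
\chi_n=\chi(d/t_n-1)
\]
is $n$-admissible whenever $\dist(\partial E,\Lambda)\geq3/n$. Indeed, its
Lipschitz constant is at most $1/t_n$, and it is locally constant off the set
$\{t_n\leq d\leq2t_n\}$, which lies within $1/n$ of $\partial E$ and so
misses $U_n$.

\begin{lemma}\label{vanish}
Suppose that $\dist(\partial E,\Lambda)\geq3/m$ and that $\varphi$ is
$m$-admissible for $E$. Then there is $f\in R(K)$ with $f=0$ on $E\cap K$ and
$\|f-T_m\varphi\|_K\leq2^{-m}$.
\end{lemma}

\begin{proof}
Put $u_m=T_m\varphi$, and put $u_n=T_n\chi_n$ for $n>m$. By
Lemma~\ref{approx}(a), both $|u_n|$ and $|u_n-1|$ are at most $B_n$ on $K$.
For $z\in K$ and $n\geq m$, Lemma~\ref{approx}(b) gives
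\begin{align*}
|u_n(z)|&\leq\delta_n&&\text{if }d(z)\leq t_n/2,\\
|u_{n+1}(z)-1|&\leq\delta_{n+1}&&\text{if }d(z)>t_n/2.
\end{align*}
For in the first case the $n$-square containing $z$ lies in $\{d\leq t_n\}$,
while in the second $d(z)>3t_{n+1}$, so that $\chi_{n+1}=1$ on the
$(n+1)$-square containing $z$.

Let $f_n=u_mu_{m+1}\cdots u_n$. In either case \eqref{mesh} shows that
\[
|f_{n+1}(z)-f_n(z)|=|u_m(z)\cdots u_n(z)|\,|u_{n+1}(z)-1|\leq2^{-n-1}.
\]
Hence $(f_n)$ converges in $R(K)$ to a function $f$ with
$\|f-u_m\|_K\leq2^{-m}$. On $E\cap K$ the first case always holds, so there
$|f_n|\leq2^{-n-1}$ by \eqref{mesh}, and $f=0$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{general}}\label{proofs}

We keep the set $K$ of the preceding section. The only property of the discs
needed to treat the points of $\Lambda$ is \eqref{discs}.

\begin{lemma}\label{ideals}
If $\lambda\in\Lambda$ and $0\leq\rho_1<\rho_2$, then
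$\ol{J_\lambda}\subset I^\lambda_{\rho_2}\subsetneq
I^\lambda_{\rho_1}\subset M_\lambda$.
\end{lemma}

\begin{proof}
Put $a=\rho_2-\rho_1$, and for real $\rho$ put
\[
S_\rho(z)=\exp\left[\rho\,\frac{z+\lambda}{z-\lambda}\right],\qquad
F_\rho(z)=(z-\lambda)S_\rho(z),\qquad F_\rho(\lambda)=0.
\]
We have $\log|S_\rho(z)|=\rho(|z|^2-1)/|z-\lambda|^2$. So for $\rho\geq0$ the
function $F_\rho$ is in the disc algebra, and hence in $M_\lambda$, while
$F_{-\rho}$ is continuous on $\{|z|\geq1\}$.

For $0<s<1$, the functions $S_a(sz)$ and $1/F_{\rho_2}(sz)$ are holomorphic
near $\od$. As $s\uparrow1$, and for $f\in J_\lambda$,
\[
F_{\rho_1}(z)S_a(sz)\to F_{\rho_2}(z)\qquad\text{and}\qquad
f(z)\frac{F_{\rho_2}(z)}{F_{\rho_2}(sz)}\to f(z)
\]
uniformly on $K$. (Near $\lambda$, use the bound $|z-\lambda|$ in the first
limit and the vanishing of $f$ in the second.) This proves the inclusions.
It remains to show that $F_{\rho_1}\notin I^\lambda_{\rho_2}$.

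The function $F_{-a}(z)=e^{-a}(z-\lambda)\exp[-2a\lambda/(z-\lambda)]$ has
residue $2a^2\lambda^2e^{-a}$ at $\lambda$, so
\[
b:=\int_{\partial D}F_{-a}\,dz=\lim_{s\downarrow1}\int_{|z|=s}F_{-a}\,dz
=4\pi i\,a^2\lambda^2e^{-a}\neq0.
\]
Let $K_N=\od\sm\bigcup_{k\leq N}D_k$, and let $\Gamma_N$ be its positively
oriented boundary. Apart from isolated points, which we discard, $\Gamma_N$
consists of finitely many circular arcs. Let $g$ be a rational function with
poles off $K$. For large $N$ its poles are off $K_N$, and then
\[
\int_{\Gamma_N}(F_{\rho_1}-gF_{\rho_2})S_{-\rho_2}\,dz
=\int_{\Gamma_N}F_{-a}\,dz-\int_{\Gamma_N}(z-\lambda)g\,dz=b.
\]
Here Cauchy's theorem has been applied to $(z-\lambda)g$ on $K_N$, and to
$F_{-a}$ on $D\sm K_N$, a set whose closure omits $\lambda$ and whose
oriented boundary is $\partial D-\Gamma_N$.

Now $|S_{-\rho_2}|=1$ on $\partial D\sm\{\lambda\}$, and
$|S_{-\rho_2}|\leq e^{2\rho_2n}$ at the points of $\od$ whose distance from
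$\lambda$ is at least $1/n$. By \eqref{discs}, therefore,
\[
\int_{\Gamma_N}|S_{-\rho_2}|\,|dz|\leq
C:=2\pi+2\pi\sum_{n=1}^\infty e^{-n^2+2\rho_2n}<\infty.
\]
Thus $\|F_{\rho_1}-gF_{\rho_2}\|_{K_N}\geq|b|/C$. The compact sets $K_N$
decrease to $K$, so $\|F_{\rho_1}-gF_{\rho_2}\|_K\geq|b|/C$ as well. Since
the functions $gF_{\rho_2}$ are dense in $I^\lambda_{\rho_2}$, that ideal
does not contain $F_{\rho_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We have seen that $\sum r(D_k)<r$ and $\Lambda\subset K$, and
Lemma~\ref{ideals} gives (iii) and (iv).

To prove (i), let $K_0\subset K$ be closed and let $x\in K\sm K_0$. There are
arbitrarily small circles about $x$ that miss $\Lambda$. This is clear if
$x\notin\Lambda$. If $x\in\Lambda$, it holds because the real numbers
$\theta$ with $xe^{i\theta}\in\Lambda$ or $xe^{-i\theta}\in\Lambda$ form a
nowhere dense set. So we may choose $s>0$ such that $E=\C\sm D(x,s)$ contains
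$K_0$ and $\partial E$ misses $\Lambda$. Take $m$ so large that
$\dist(\partial E,\Lambda)\geq3/m$ and $3t_m\leq s$. Then $\chi_m=1$ on the
$m$-square containing $x$. Lemmas~\ref{vanish} and~\ref{approx}(b), applied
to $\varphi=\chi_m$, give $f\in R(K)$ with $f=0$ on $K_0$ and
\[
|f(x)-1|\leq2^{-m}+\delta_m<1.
\]
Hence $R(K)$ is regular, and it is normal by Lemma~\ref{regular}.

To prove (ii), let $x\in K\sm\Lambda$, and let $m$ be any positive integer
with $\dist(x,\Lambda)\geq4/m$. Put $E=\od(x,t_m)$, so that
$\dist(\partial E,\Lambda)\geq3/m$, and put
\[
\varphi(z)=(z-x)\,\chi\left(2\vep_m^2\log\frac{|z-x|}{2t_m}\right).
\]
This Lipschitz function vanishes for $|z-x|\leq2t_m$. Because
$\log(1/t_m)=\vep_m^{-2}$, it equals $z-x$ for $|z-x|\geq2\sqrt{t_m}$, and in
particular on $U_m$. In the annulus between these two radii,
\[
\dbar\varphi(z)=\vep_m^2\,\frac{z-x}{\ol z-\ol x},
\]
so $\|\dbar\varphi\|_\infty=\vep_m^2$. Also $|\varphi(z)|\leq|z-x|\leq2$ on
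$K$. Thus $\varphi$ is $m$-admissible for $E$. The function $f$ supplied by
Lemma~\ref{vanish} belongs to $J_x$, and by Lemma~\ref{approx}(a),
\begin{align*}
\|f-(z-x)\|_K
&\leq\|f-T_m\varphi\|_K+\|T_m\varphi-\varphi\|_K+\|\varphi-(z-x)\|_K\\
&\leq2^{-m}+\vep_m+2\sqrt{t_m}.
\end{align*}
Letting $m\to\infty$ shows that $z-x\in\ol{J_x}$, and (ii) follows from
Lemma~\ref{generator}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Lambda=\{1\}$ in Theorem~\ref{general}.
\end{proof}

\end{document}
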